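\documentclass{amsart}
\usepackage{amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\OOO{{\mathcal O}}
\def\DDD{{\mathcal D}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\ee{{\bf e}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}

\title[Canonical threefold singularities with a $\CC^*$-action]{Canonical threefold singularities with a volume-preserving $\CC^*$-action}
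\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 14J17, 14L30}
\keywords{Canonical singularities, torus actions, Reid--Tai criterion}

\begin{document}

\begin{abstract}
We classify the canonical threefold singularities with a $\CC^*$-action that preserves a local pluricanonical generator. Every two-torus action contains such an action. The result therefore extends the classification of Braun and H\"attig from complexity one to a class of singularities of complexity up to two, and it also corrects their list. Besides the Gorenstein and the toric singularities, there are two series depending on a plane curve germ, and fourteen exceptional families of index at most four. The proof rests on a criterion of Reid--Tai type for finite subgroups of $\GL_2(\CC)$. For index at least seven, the list is complete without assuming any action.
\end{abstract}

\maketitle

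\section{Introduction}

The purpose of this paper is to classify canonical threefold singularities under a weaker symmetry assumption than a two-torus action. A \emph{singularity} is a normal complex analytic germ $(X,o)$. Torus actions are effective and are induced by linear actions on an ambient space with origin $o$. If $X$ has Gorenstein index $\imath$, a torus acts on the fibre of $\OOO_X(\imath K_X)$ at $o$ by a character. We call the action \emph{volume-preserving} if this character is trivial. The kernel of a character of a two-torus contains a copy of $\CC^*$, so every $\QQ$-Gorenstein singularity with a two-torus action has a volume-preserving $\CC^*$-action.

The classification results for non-Gorenstein threefold singularities can be arranged by the assumed symmetry:

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l||c|c|c|c|}
 & toric & two-torus & volume-preserving $\CC^*$ & none\\
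\hline\hline
terminal & \multicolumn{4}{c|}{\cite{Mo}}\\
\hline
canonical & \cite{II} & \cite{BH} & this paper & open for $\imath\le 6$
\end{tabular}
\end{center}

Ishida and Iwashita \cite[Theorems 3.6, 4.1]{II} showed that the non-Gorenstein canonical toric singularities are the quotients
$$
\tfrac1m(1,-1,a),\quad \tfrac1{4m}(1,2m+1,-2),\quad \tfrac19(1,4,7),\quad \tfrac1{14}(1,9,11),
$$
where $m\nmid a$, and those given by the cones over $(1,0,2)$, $(1+m,1,2)$, $(1,2,2)$, $(1-n,1,2)$, where $m,n\geq1$. The work closest to ours is that of Braun and H\"attig \cite{BH}, who treat two-torus actions by means of Cox rings and arrive at a list with 59 entries. Without an action, Hayakawa and Takeuchi \cite{HT} studied isolated cyclic quotients of hypersurface singularities, and we claim no novelty for the examples of that kind below. Kawakita \cite{Kk} proved that $\imath\le6$ whenever $o$ is the centre of a crepant divisor.

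Our singularities are built from a finite subgroup of $\GL_2(\CC)$ and a plane curve. Put $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\OOO=\CC\{z,w\}$. An element $\gamma\in\GL_2(\CC)$ of finite order acts in suitable linear coordinates by $z\mapsto\ee(i)z$, $w\mapsto\ee(j)w$ with $0\le i,j<1$. We write $\gamma=(i,j)$ and $\age(\gamma)=i+j$, and denote by $v_\gamma$ the monomial valuation with weights $i,j$ in these coordinates.

\begin{construction}\label{constr}
Fix a finite group $\Gamma\subset\GL_2(\CC)$, two characters $\chi_x,\chi_y$, and a nonzero semi-invariant $f\in\OOO$ of character $\chi_x\chi_y$. Let $\Gamma$ act on variables $x,y$ by $\chi_x,\chi_y$, and define $\delta_x(\gamma)\in[0,1)$ by
$$
\chi_x(\gamma)=\ee(-\delta_x(\gamma)).
$$
A \emph{mark for $x$} is a pair $(\gamma,A)$ with $\gamma\in\Gamma$ of age one, $A>0$ and $A\equiv\delta_x(\gamma) \bmod \ZZ$. Define $\delta_y$ and marks for $y$ in the same way, and choose finite sets $S_x,S_y$ of marks. We call $\DDD=(\Gamma,\chi_x,\chi_y,f,S_x,S_y)$ a \emph{datum}. It defines a graded subring
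$$
R(\DDD)=\bigoplus_{d\in\ZZ}R_d\ \subseteq\ \bigl(\OOO[x,y]/\langle xy-f\rangle\bigr)^\Gamma .
$$
For $d\ge0$, the piece $R_d$ consists of the invariants $hx^d$ with $h\in\OOO$ and $v_\gamma(h)\ge dA$ for all $(\gamma,A)\in S_x$. The piece $R_{-d}$ is defined likewise from $y$ and $S_y$. If $f$ is a unit, we require at least one mark. Then $\Spec R(\DDD)$ has a fixed point over the origin, and $X(\DDD)$ is the germ at this point.
\end{construction}

Without marks, $X(\DDD)$ is just $\{xy=f\}/\Gamma$. Cyclic actions are recorded by their weights on $(x,y,z,w)$. We write $\mu_s$ for the group of scalars of order $s$, and $2T$, $2O$ for the binary tetrahedral and octahedral groups. The binary dihedral group $Q_{4q}$ is generated by $\frac1{2q}(1,-1)$ and $(z,w)\mapsto(w,-z)$. Finally, $\pi$ is the transposition of $z$ and $w$.

\begin{theorem}\label{th:main}
The canonical threefold singularities with a volume-preserving $\CC^*$-action are the canonical toric ones and the $X(\DDD)$ for the following data.
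\begin{enumerate}
\item[(G)] Any datum with $\Gamma\subset\SL_2(\CC)$. Here $\imath=1$.
\item[(A)] $\Gamma=\frac1\imath(a,-a,1,0)$ with $\imath\geq 2$ and $\gcd(a,\imath)=1$, any $f\in\CC\{z^\imath,w\}$ not divisible by $z$, and no marks.
\item[(B)] $\Gamma=\langle\frac1n(1,-1),\pi\rangle$ with $n\ge2$, $\chi_x=\chi_y=\det$, any $f\in\CC\{zw,z^n+w^n\}$ coprime to $z^n-w^n$, and any marks. Here $\imath=2$.
\item[(E)] The data of Table~\ref{tabE}, where $k\ge1$. They have no marks, except that in E4 one may also take $S_y=\{(\frac13(2,1),1)\}$.
\item[(N)] The data of Table~\ref{tabN}, where $f=1$ and $\chi_y=\chi_x^{-1}$. Each of $S_x,S_y$ contains at most one of the listed marks, and they are not both empty. The symbol $[k,A]$ denotes a mark $(\gamma,A)$ with $\gamma$ of order $k$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c}
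No. & $\Gamma$ & $f$ & $\imath$ & cf.\ \cite{BH}\\
\hline
E1 & $\frac14(3,3,1,2)$ & $z^2+w^{2k+1}$ & 4 & 55\\
E2 & $\frac1{2n}(-1,-1,1,n-1)$, $n\ge2$ & $w^2+z^{2nk-2}$ & 2 & 26, 30, 54\\
E3 & $\frac16(5,5,1,2)$ & see the caption & 2 & 25, 32, 34--36\\
E4 & $\frac16(5,3,1,2)$ & $z^2+w^{3k+1}$ & 2 & 21, 33, 37\\
E5 & $\frac18(7,5,1,3)$ & $z^4+w^4$ & 2 & 20\\
E6 & $\frac1{10}(9,3,1,4)$ & $z^2+w^{5k-2}$ & 2 & 9, 22, 31\\
E7 & $\frac16(5,4,1,3)$ & $z^3+w^{2k+1}$ & 3 & 24, 48\\
E8 & $\frac18(7,3,1,5)$ & $z^2+w^2$ & 4 & 23
\end{tabular}
\smallskip
\caption{In E3, $f$ is any semi-invariant that is not divisible by $z$ and contains one of the monomials $z^4$, $z^2w$, $w^2$.}\label{tabE}
\end{table}

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.45}\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{c|c|c|c|c|c|c}
No. & $\Gamma$ & $\chi_x$ & $S_x$ & $S_y$ & $\imath$ & cf.\ \cite{BH}\\
\hline
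N1 & $\langle Q_{4q},\frac1{4q}(q+1,q-1)\rangle$, $q\ge2$ & $\det$ & $[2,1]$ & $[2,1]$ & 2 & 17--19, 27, 28\\
N2 & $2T\cup\ee(\frac14)(2O\setminus2T)$ & $\det$ & $[2,1],[3,1]$ & $[2,1],[3,1]$ & 2 & 10--14\\
N3 & $\langle Q_8,\ee(\frac13)t\rangle$, $t\in2T$ of order 3 & $\det^{-1}$ & $[2,1],[4,1]$ & -- & 3 & 15, 16\\
N4 & $2T\cdot\mu_4$ & of order 6 & $[3,\frac13]$ & $[3,\frac13]$ & 2 & 6, 7\\
N5 & $Q_{12}\cdot\mu_6$ & id on $\mu_6$ & $[4,\frac14]$ & -- & 3 & 8\\
N6 & $\langle\frac1{2q}(1,-1),\ee(\frac18)\pi\rangle$, $q\ge3$ odd & id on $\mu_4$ & $[2,\frac12]$ & -- & 4 & 29
\end{tabular}
\smallskip
\caption{In N1 with $q=2$, the mark $[4,1]$ with antidiagonal $\gamma$ is also allowed, for $x$ and for $y$.}\label{tabN}
\end{table}

The proof does not use \cite{BH}; the last columns are only for orientation. The case of a two-torus is recovered as follows.

\begin{corollary}\label{cor:two}
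Every canonical threefold singularity with a two-torus action occurs in Theorem~\ref{th:main}. In the cases (G), (A), (B) and E3, the $\CC^*$-action extends to a two-torus action if and only if $f$ can be chosen homogeneous for a $\CC^*$-action on $\CC^2$ commuting with $\Gamma$. In the other cases it always extends.
\end{corollary}

\begin{remark}\label{rem:BH}
Our list differs from that of \cite{BH} already in complexity one; we refer to the arXiv version. Nos.~38--47 and 49--53 there have no counterpart in our tables. For the hypersurface quotients Nos.~38, 40, 41, 50 and 53, one sees directly that they are not canonical. In each of them the subgroup of order three acts on $T_1,T_2$ by scalars, and its quotient has a divisor of log discrepancy $2/3$, with weight $1/3$ on $T_1$ and $T_2$. On the other hand, E3 with $f=z^4+w^8$ is canonical and has a two-torus action; it would be No.~34 with the excluded value $\zeta=2$. Finally, No.~4 should read $\frac1{14}(1,9,11)$.
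\end{remark}

For large index the action is automatic. This is a short consequence of theorems of Kawakita, Kawamata and Mori.

\begin{proposition}\label{prop:seven}
Every canonical threefold singularity of index $\imath\ge7$ is of type (A). There is one of index six that has a $\CC^*$-action but no volume-preserving one.
\end{proposition}

Thus the word ``volume-preserving'' cannot be deleted from Theorem~\ref{th:main}. We do not classify the singularities of index at most six that lack such an action.

\section{Threefold singularities with a volume-preserving action}

\subsection{Valuations}
A \emph{divisorial valuation} is a positive rational multiple of the order function of a prime divisor $E$ on some modification. For a meromorphic $k$-canonical form $\Omega$, put $\ld_\Omega(c\ord_E)=c\,(1+\ord_E(\Omega)/k)$. If $\Omega$ generates $\OOO_X(kK_X)$, this is the log discrepancy over $X$. Over $(\CC^2,0)$ we take $\Omega=dz\wedge dw$ and write $\ld$.

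Let $K$ be the function field of a surface germ and $\tau$ a variable of degree one. The invariant divisorial valuations of $K(\tau)$ that are nontrivial on $K$ are
$$
u\Bigl(\sum h_d\tau^d\Bigr)=\min_d\,(v(h_d)+dt),
$$
with $v$ divisorial on $K$ and $t\in\QQ$. For a $k$-canonical form $\eta$ of $K$ and $\Omega=\eta\wedge(d\tau/\tau)^k$, we have
\begin{equation}\label{eq:ld}
\ld_\Omega(u)=\ld_\eta(v).
\end{equation}
This is the toric discrepancy formula at a general point of the divisor of $v$; see \cite{AH,LS} for the general theory.

Call $\gamma\in\Gamma$ \emph{low} if $0<\age(\gamma)<1$. Since $\gamma$ multiplies an eigenfunction $h$ by $\ee(v_\gamma(h))$, the valuation $v_\gamma$ is integral on $K=\Frac\OOO^\Gamma$. It satisfies $\ld(v_\gamma)=\age(\gamma)$. The following converse uses the ramification argument of Ito and Reid \cite{IR}.

\begin{lemma}\label{le:mckay}
Let $v$ be a divisorial valuation over $(\CC^2,0)$ that is integral on $K$. If $\ld(v)<1$, then $v=v_\gamma$ for a low $\gamma\in\Gamma$. If $\ld(v)=1$ and $v$ is centred at the origin, then $v=v_\gamma$ for some $\gamma\in\Gamma$ of age one.
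\end{lemma}

\begin{proof}
Let $E$ be the divisor of $v$. Its inertia group is cyclic, say of order $e$, with a generator $g$ acting on a local equation of $E$ by $\ee(1/e)$. Integrality means $v=\frac ke\ord_E$ with $k\in\ZZ$. Then $\gamma=g^k$ multiplies each eigenfunction $h$ by $\ee(v(h))$, and multiplies $dz\wedge dw$ by $\ee(\ld v)$.

In coordinates diagonalizing $\gamma$, the number $\ld(v)-v(z)-v(w)$ is therefore an integer. It is nonnegative, and it vanishes only if $v$ is monomial. In both cases of the lemma it is less than one. So $v$ is monomial, with weights less than one, and $v=v_\gamma$.
\end{proof}

The proof works in any analytic coordinates diagonalizing $\gamma$. Hence equivariant coordinate changes do not affect the valuations $v_\gamma$ with $\age(\gamma)\le1$.

\subsection{A criterion for canonicity}
The \emph{roof} of $S_x$ is the function
$$
a_x(v)=\inf\Bigl\{\frac{v(h)}d;\ d\ge1,\ h\in\OOO^\Gamma,\ v_\gamma(h)\ge dA\text{ for all }(\gamma,A)\in S_x\Bigr\}.
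$$
Taking powers shows that it is also the infimum of $v(h)/d$ over all $hx^d\in R_d$. We define $a_y$ likewise and abbreviate $a_x(\gamma)=a_x(v_\gamma)$.

\begin{definition}
A datum is \emph{admissible} if every low $\gamma\in\Gamma$ satisfies
\begin{align}
&\delta_x(\gamma)>0,\quad\delta_y(\gamma)>0,\quad\delta_x(\gamma)+\delta_y(\gamma)+v_\gamma(f)=1,\tag{C1}\\
&a_x(\gamma)<\delta_x(\gamma),\quad a_y(\gamma)<\delta_y(\gamma).\tag{C2}
\end{align}
\end{definition}

\begin{lemma}\label{le:crit}
Let $\Omega=(dz\wedge dw\wedge dx/x)^{|\det\Gamma|}$. A datum $\DDD$ is admissible if and only if $\ld_\Omega(u)\ge1$ for every integral invariant divisorial valuation $u$ that is nonnegative on $R(\DDD)$.
\end{lemma}

\begin{proof}
Degrees of both signs occur, so $u$ is nontrivial on $K$. Extend it to $(\Frac\OOO)(x)$. By \eqref{eq:ld} and Lemma~\ref{le:mckay}, $\ld_\Omega(u)<1$ means that $u$ restricts to $v_\gamma$ for a low $\gamma$. Such a valuation is determined by $t=u(x)$. It is integral on $\Frac R(\DDD)$ if and only if $t\equiv-\delta_x(\gamma)\bmod\ZZ$. It is nonnegative on $R(\DDD)$ if and only if
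$$
-a_x(\gamma)\le t\le v_\gamma(f)+a_y(\gamma).
$$
This interval contains zero. So it misses the residue class exactly when it lies strictly between $-\delta_x(\gamma)$ and $1-\delta_x(\gamma)$. As $\delta_x(\gamma)+\delta_y(\gamma)+v_\gamma(f)$ is an integer, this amounts to (C1) and (C2).
\end{proof}

\begin{proposition}\label{prop:structure}
The canonical threefold singularities with a volume-preserving $\CC^*$-action are, equivariantly, the $X(\DDD)$ with $\DDD$ admissible. Their index is $\imath=|\det\Gamma|$.
\end{proposition}

\begin{proof}
Let $X$ be such a singularity and $R=\bigoplus R_d$ the ring spanned by its homogeneous function germs. Write $\Frac R=K(\tau)$ with $K$ in degree zero and $\tau$ of degree one. An invariant generator of $\OOO_X(\imath K_X)$ has the form $\Omega=\eta\wedge(d\tau/\tau)^\imath$. The valuations $\ord_\tau$ and $\ord_{1/\tau}$ have $\ld_\Omega=0$, so neither is nonnegative on $R$. Thus degrees of both signs occur, $K=\Frac R_0$, and $Y=\Spec R_0$ is a normal surface germ.

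Since $R_dR_{-d}\subseteq R_0$, every divisorial valuation $v$ over $Y$ has an invariant extension that is nonnegative on $R$. By \eqref{eq:ld}, $\ld_\eta(v)>0$. The quotient map is surjective, so each curve $C\subset Y$ is dominated by an invariant prime divisor. The order function of any such divisor restricts to $q\ord_C$ for an integer $q$, and \eqref{eq:ld} gives $\ld_\eta(\ord_C)=1/q$. Hence $\Delta=-\operatorname{div}(\eta)/\imath$ has coefficients $1-1/q$, and $(Y,\Delta)$ is klt. The index one cover of this pair is smooth or Du Val. It follows that $Y=\CC^2/\Gamma$, with ramification of order $q$ over $C$, and that $\eta$ pulls back to a unit multiple of $(dz\wedge dw)^\imath$.

Let $B\subset\CC^2$ be an irreducible curve. The prime divisors of $X$ over its image are given by $v=\ord_B|_K$ and certain integers $t$. Let $t_B^-$ and $t_B^+$ be the least and the largest of these; both vanish for almost all $B$. Choose meromorphic semi-invariants $h_+,h_-$ with divisors $-\sum t_B^-B$ and $\sum t_B^+B$, and put
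$$
x=h_+\tau,\qquad y=h_-\tau^{-1},\qquad f=xy\in\OOO .
$$
The elements of $K[\tau^{\pm1}]$ that are regular along all these divisors form the ring $\OOO[x,y]^\Gamma$. The finitely many other invariant prime divisors $u$ of $X$ lie over the origin. By Lemma~\ref{le:mckay}, each restricts to some $v_\gamma$ of age one. Put $(\gamma,-u(x))$ into $S_x$ if $u(x)<0$, and $(\gamma,-u(y))$ into $S_y$ if $u(y)<0$. By normality $R=R(\DDD)$, and $\DDD$ is admissible by Lemma~\ref{le:crit}.

Conversely, let $\DDD$ be admissible. The ideals of $\OOO$ cut out by the conditions $v_\gamma(h)\ge dA$ and their conjugates form a finitely generated graded algebra. Indeed, by Zariski decomposition it is the section ring of a nef $\QQ$-divisor on an iterated blow-up of $\CC^2$, and such a divisor is semiample by \cite[Theorem 12.1]{Li}. So $R(\DDD)$ is finitely generated over $\OOO^\Gamma$.

Inside $K[\tau^{\pm1}]$, the ring $R(\DDD)$ is cut out by the marks and by the extensions of the $\ord_B$ with $u(x)=0$ or $u(y)=0$. Hence it is normal, and its invariant prime divisors are among these valuations. Each of them is integral with $\ld_\Omega=1$. By Lemma~\ref{le:crit} it is not a proper multiple of an integral valuation. Therefore $\Omega$ has neither zeros nor poles on $X(\DDD)$. Applying Lemma~\ref{le:crit} to an equivariant resolution shows that $X(\DDD)$ is canonical.

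Finally, there are no units of nonzero degree. So if $kK_X$ is Cartier, it has a generator of degree zero. This is a $\Gamma$-invariant unit multiple of $(dz\wedge dw\wedge dx/x)^k$, which forces $\det^k=1$.
\end{proof}

\begin{remark}\label{rem:C1}
We use the following consequences of (C1) without further mention. The condition passes to subgroups, and it gives $v_\gamma(f)\le1-2/\ord(\gamma)$ for low $\gamma$. If $\det\gamma\ne1$, then one of $\gamma^{\pm1}$ is low, so the kernels of $\chi_x$ and $\chi_y$ lie in $\SL_2(\CC)$. Both $\gamma^{\pm1}$ are low precisely when $\gamma$ is a reflection. Adding the two equations then gives $v_\gamma(f)=0$, so $\gamma$ fixes $f$ and its mirror does not divide $f$.
\end{remark}

\section{Roofs and Newton polygons}

\subsection{Roofs}
By definition, a roof $a$ is $\Gamma$-invariant, homogeneous and monotone in $v$. On the monomial valuations in fixed coordinates it is a concave function of the weights. It vanishes on reflections, and it can only grow when marks are added. A mark $(\gamma,A)$ with $a(\gamma)\ge A$ can be added without changing the ring.

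\begin{lemma}\label{le:tent}
Let $a$ be the roof of a single mark $(\gamma_0,A)$, where $\gamma_0=(i_0,j_0)$ in coordinates $z,w$ and $i_0\ge j_0$. Let $\nu$ be the number of $\Gamma$-translates of the line $\CC z$, and put
$$
\lambda=\frac{\nu A}{1+(\nu-2)j_0}.
$$
If $\gamma$ has weights $i\ge j$, then $\lambda j\le a(\gamma)\le Aj/j_0$. The left inequality is an equality if $i=j$, or if the eigenline of weight $i$ is not a translate of $\CC z$.
\end{lemma}

\begin{proof}
Take $N$ sufficiently divisible, and let $\mathfrak b=\langle z^{Nj_0},w^{Ni_0}\rangle$ and $\mathfrak a=\prod_{g\in\Gamma}g\mathfrak b$. In dimension two, the Rees valuations of a product are those of the factors. For $\mathfrak a$ they are the conjugates of $v_{\gamma_0}$. So an invariant $h$ with $v_{\gamma_0}(h)\ge kv_{\gamma_0}(\mathfrak a)$ is integral over $\mathfrak a^k$. This gives $a(v)\ge A\,v(\mathfrak a)/v_{\gamma_0}(\mathfrak a)$. The norm of a general element of $\mathfrak b$ shows that equality holds.

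Now $v_\gamma(g\mathfrak b)=Nj_0\min(i,i_0j/j_0)$ if $gz$ spans the eigenline of weight $i$, and $v_\gamma(g\mathfrak b)=Nj_0j$ otherwise. Summing over $g$ gives the assertions.
\end{proof}

We call $\lambda$ the \emph{slope} of the mark. It equals $2A$ if $\gamma_0=-1$ or $\nu=2$, and it is at least $2A$ whenever $\nu\ge2$.

\begin{lemma}\label{le:nomarks}
Let $\DDD$ be admissible. If $\Gamma$ is generated by a low element $\gamma$ with $\delta_x(\gamma)=1/|\Gamma|$, then $S_x$ is empty.
\end{lemma}

\begin{proof}
For a mark $(\gamma_0,A)$ we have $\gamma_0=\gamma^k$ with $k=A|\Gamma|$. Thus $v_{\gamma_0}\le kv_\gamma$, and $A\le ka_x(\gamma)$. This contradicts (C2).
\end{proof}

\subsection{Newton polygons}
We write $z^aw^b\in f$ if this monomial occurs in $f$.

\begin{lemma}\label{le:binomial}
Let $\Gamma$ be diagonal. Assume that $f$ is not a monomial times a unit in any analytic coordinates diagonalizing $\Gamma$. Then there are $m,m'\ge2$ such that $z^m$ and $w^{m'}$ have the same character and
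$$
v_{(i,j)}(f)\ge\min(mi,m'j)\qquad\text{for all }i,j\ge0 .
$$
\end{lemma}

\begin{proof}
Let $z^aw^b$ be the largest monomial dividing $f$, and let $(p_k,-q_k)$ be the compact edges of the Newton polygon. Then $z^{p_k}$ and $w^{q_k}$ have the same character, and
$$
v_{(i,j)}(f)=ai+bj+\sum_k\min(p_ki,q_kj).
$$
We are done if some edge has $p_k,q_k\ge2$. Suppose there is an edge $(p,-1)$, and take $p$ minimal. If $b\ge1$, or if there is a second edge with $q_k=1$, then $(m,m')=(2p,2)$ works. The same holds with $z$ and $w$ exchanged.

Up to symmetry, two possibilities remain. In the first, $f=z^af_0$ with $w\in f_0$, and we can take $f_0$ as a coordinate. In the second, $a=b=0$ and the edges are $(1,-q)$ and $(p,-1)$ with $p,q\ge2$. Then the quadratic part of $f$ is a nonzero multiple of $zw$, and the equivariant Morse lemma gives $f=zw$. Both contradict the assumption.
\end{proof}

\section{Canonical threefold singularities with a volume-preserving action}

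From now on, $\DDD$ is admissible with $\imath\ge2$, and $\Gamma_0=\Gamma\cap\SL_2(\CC)$. We freely exchange $x$ with $y$ and $z$ with $w$, and absorb invariant units into $y$.

\subsection{Abelian groups}
Let $\Gamma$ be diagonal, so that $\Gamma_0=\langle\frac1n(1,-1)\rangle$ for some $n\geq1$. If $f$ is a monomial, then $R(\DDD)$ is defined by monomial conditions in $z,w,x$, and $X(\DDD)$ is toric. In this subsection we therefore make the assumption of Lemma~\ref{le:binomial}, and we fix $m,m'$ as there. Then $n\mid m+m'$ and $\ord f\ge2$. Moreover $zw\notin f$ if $n\ge3$, by the Morse lemma.

The first step follows the treatment of terminal points of type $cA$ in \cite{Re}. We need the terminal lemma \cite[(5.4), (5.6)]{Re}, in the form recorded in \cite[Section 2]{Ji}. Bars denote least nonnegative residues modulo $r$.

\begin{lemma}\label{le:terminal}
Let $a_1,a_2,a_3$ be coprime to $r$, and let $q=\gcd(a_4,r)=\gcd(b,r)$. Suppose that $\sum_{l=1}^4\overline{ka_l}=\overline{kb}+k+r$ for $0<k<r$. If $q>1$, then $a_4\equiv b\bmod r$. If $q=1$, then $a_1,\dots,a_4,-b,-1$ split into three pairs with sum zero modulo $r$.
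\end{lemma}

\begin{proposition}\label{prop:n=1}
A nontrivial subgroup $H\subseteq\Gamma$ with $H\cap\Gamma_0=1$ is generated either by a reflection or by $\frac14(3,3,1,2)$. In the second case $z^2\in f$.
\end{proposition}

\begin{proof}
Let $g=\frac1r(a_1,\dots,a_4)$ generate $H$, with $\det g=\ee(1/r)$. The weight of $f$ is $b=a_1+a_2$, and $a_1,a_2$ are coprime to $r$. A low non-reflection $\gamma$ has $0<v_\gamma(f)<1$. So the nontrivial elements fixing $f$ are exactly the reflections. Together with the identity they form a cyclic group, say of order $q$, which we may assume fixes $w$. Then $a_3$ is coprime to $r$ and $\gcd(a_4,r)=\gcd(b,r)=q$.

If $g^k$ is low, then $\overline{ka_3}+\overline{ka_4}=k$, and (C1) gives $\overline{ka_1}+\overline{ka_2}=\overline{kb}+r$. Otherwise the first sum is $k+r$, and (C1) for $g^{-k}$ shows that the second is $\overline{kb}$. So Lemma~\ref{le:terminal} applies. If $q=r$, we are done.

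\case{Case 1: $q=1$.} As $-b$ cannot pair with $a_1$ or $a_2$, we may assume $b\equiv a_3$ or $b\equiv-1$. Take the element of $z$-weight $1/r$ in the first case, and $g^{-1}$ in the second. This element $\gamma$ is low and has $v_\gamma(f)=1/r$. That contradicts $\ord f\ge2$.

\case{Case 2: $1<q<r$.} Here $b\equiv a_4$. Consider the elements $\gamma=\frac1r(i,q)$ of $H$. The number $i$ runs through a nonzero residue class modulo $r/q$. If $\gamma$ is low, then $v_\gamma(f)=q/r$, so $z^{q/i}\in f$. As the reflections fix $f$, this forces $i=1$.

The least $i$ satisfies $i+q<r/q+q\le r$, so it equals $1$. The next one cannot be low, so $1+r/q+q>r$. Hence $q=2$, $r=4$ and $z^2\in f$. The weights of $x,y$ follow from (C1).
\end{proof}

\begin{proposition}\label{prop:even}
Let $n\ge2$, let $\imath$ be even, and put $\Gamma_2=\{\gamma\in\Gamma;\ \det\gamma=\pm1\}$. Then $\Gamma_2$ is the group of sign changes of $z,w$, or it is generated by one of the following:
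\begin{enumerate}
\item[(a)] $\frac1{2n}(-1,-1,1,n-1)$, where $w^2\in f$ if $n\ge4$;
\item[(b)] $\frac16(5,3,1,2)$, where $z^2\in f$;
\item[(c)] $\frac18(7,5,1,3)$, where $\ord f=4$ and $z^4,w^4\in f$;
\item[(d)] $\frac1{10}(9,3,1,4)$, where $z^2\in f$.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements of determinant $-1$ are $g_c=\frac1{2n}(c,n-c)$, where $c$ runs through the integers of one parity. They are low for $0\le c\le n$. If no $c$ satisfies $0<c<n$, then $n=2$ and $\Gamma_2$ is the group of sign changes. Otherwise put
$$
D(c)=2n\delta_x(g_c),\qquad D'(c)=2n\delta_y(g_c),\qquad F=2n-D-D'.
$$
The values of $D,D'$ are integers strictly between $0$ and $2n$, so $F\le2n-2$. Since $g_{-c}=g_{2n-c}=g_c^{-1}$, the function $F$ is odd about $0$ and about $n$. By (C1),
\begin{equation}\label{eq:F}
F(c)=\min\{ac+b(n-c);\ z^aw^b\in f\}\qquad\text{for }0\le c\le n .
\end{equation}
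The right side is concave and nonnegative on $[0,n]$, and positive in the interior. Hence the numbers
$$
\kappa(c)=\frac{2F(c)-F(c-2)-F(c+2)}{2n},\qquad 0<c<n,
$$
are nonnegative and not all zero.

Modulo $2n$, both $D$ and $D'$ are arithmetic progressions. So each has at most two distinct successive differences, and these differ by $2n$. Therefore the $\kappa(c)$ are integers, and their telescoping sum is at most two. If $D$ and $D'$ agree at two successive arguments, or at a generator of $\Gamma_2$, then $D=D'$ and all $\kappa(c)$ are even. Comparing second differences gives
$$
F(c)=\sum_{c_0}\kappa(c_0)\min\bigl((n-c_0)c,\ c_0(n-c)\bigr)\qquad\text{for }0\le c\le n .
$$

\case{Case 1: $\sum\kappa=1$.} Here $D\ne D'$. Let $\kappa(c_0)=1$, where we may assume $c_0\le n/2$. From $c_0(n-c_0)\le2n-2$ we get $c_0\le2$, or $c_0=3$ and $n\in\{6,7\}$.

\case{Case 1.1: $c_0=1$.} As $F(1)=n-1$ and $\ord f\geq2$, we have $z^{n-1}\in f$ and $n\ge3$. If $n\ge4$, then $F(3)=n-3$ requires $z^{(n-3)/3}\in f$, contradicting the value of $F(1)$. So $n=3$. Then $D(1)+D'(1)=4$, and both terms are odd because $g_1^3$ is a reflection. This is (b).

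\case{Case 1.2: $c_0=2$.} We have $D(0)=D'(0)=n$ and $D(2)+D'(2)=4$, so we may take $D(2)=1$. Since $g_2g_0^{-1}$ has order $n$, we have $D(2)\equiv n\bmod2$. Thus $n$ is odd and at least $5$. Now $n+2=D(4)<2n-F(4)=8$ gives $n=5$, $D(4)=7$ and $D'(4)=1$. From $F(4)=2$ we get $w^2\in f$. After exchanging variables, this is (d).

\case{Case 1.3: $c_0=3$.} If $n=6$, then $g_3$ has order four and $v_{g_3}(f)=3/4$, which is too large. If $n=7$, then $F(3)=12$, so $D$ and $D'$ agree at the generator $g_3$. Both are impossible.

\case{Case 2: $\sum\kappa=2$.} Let $\kappa$ be supported at $c_0\le c_1$, where we may assume $c_0+c_1\le n$. Then $F(c_0)\ge c_0n$ forces $c_0=1$. Next, $F(c_1)=(n-c_1)(c_1+1)\le2(n-1)$ forces $c_1\in\{1,n-2,n-1\}$.

\case{Case 2.1: $c_1=1$.} Here $F(1)=2n-2$, so $D(1)=D'(1)=1$. Let $n\ge4$. A monomial of $f$ attaining $F(3)=2(n-3)$ in \eqref{eq:F} must also satisfy $a+b(n-1)\ge2(n-1)$. Only $w^2$ does so. This is (a).

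\case{Case 2.2: $c_1=n-2>1$.} Here $F(n-2)=2n-2$. So $D$ and $D'$ agree at $n-2$ and at $n$, contradicting $\kappa(1)=1$.

\case{Case 2.3: $c_1=n-1>1$.} Here $n\ge4$ is even and $F(c)=n$ for $0<c<n$. As $zw\notin f$, only pure powers attain this value. Taking $c=1$ and $c=n-1$, we see that the lowest pure powers in $f$ are $z^n$ and $w^n$. Then $F(3)=n$ forces $n=4$. As $D\ne D'$, we may take $D(1)=1$ and $D'(1)=3$. This is (c).
\end{proof}

\begin{proposition}\label{prop:odd}
If $n\ge2$ and $\imath$ has an odd prime factor $p$, then $\Gamma=\frac16(5,4,1,3)$ and $z^3\in f$.
\end{proposition}

\begin{proof}
\emph{Case 1: $\Gamma$ contains no reflection of order $p$.} Let $P$ be the Sylow $p$-subgroup of $\{\gamma;\ (\det\gamma)^p=1\}$. It acts faithfully on $z$ and on $w$, so it is cyclic. Its order is $pN$, where $N\mid n$, and $N>1$ by Proposition~\ref{prop:n=1}.

\case{Case 1.1: $N=3$.} We may assume that $P$ is generated by $\gamma=\frac19(1,2)$. Since $2v_\gamma(f)=v_{\gamma^2}(f)\le7/9$, the value $v_\gamma(f)$ is $2/9$ or $3/9$. In the first case $\gamma^5=\frac19(5,1)$ gives $f$ the value $1/9$, contradicting $\ord f\ge2$. In the second, $\delta_x,\delta_y$ take the values $1/9$ and $2/9$ at $\gamma^2$. They then take the values $7/9$ and $5/9$ at $\gamma^5=(\gamma^2)^7$, contradicting (C1).

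\case{Case 1.2: $N\ge5$.} The elements of $P$ on the segment $i+j=1-1/p$ are spaced by $1/N$ in $i$. By Lemma~\ref{le:binomial}, none has both $i\ge1/m$ and $j\ge1/m'$. Hence
$$
\frac1p+\frac1N+\frac1m+\frac1{m'}>1,\qquad N\mid m+m' .
$$
For $m\ge m'$, the solutions are $m'=2$ and $(N,m)=(5,3),(5,8),(9,7),(9,16)$. Since $z^m$ and $w^2$ have the same character, $P$ is generated by $\frac1{pN}(2,m)$. It contains, respectively, the low elements
$$
\tfrac1{25}(8,12),\qquad\tfrac1{25}(4,16),\qquad\tfrac1{27}(4,14),\qquad\tfrac1{27}(2,16).
$$
Each has $\min(mi,2j)>1-2/|P|$, a contradiction.

\case{Case 2: $(0,1/p)\in\Gamma$.} Then $p\mid m'$. The low elements $(u/n,\,1-1/p-u/n)$ show that
\begin{equation}\label{eq:u}
mu<n\qquad\text{for all integers }0\le u\le n\Bigl(1-\frac1p-\frac1{m'}\Bigr).
\end{equation}

\case{Case 2.1: $m'\ge5$.} We may take $u=\lfloor n/2\rfloor$, so $m=2$ and $n$ is odd. Then $u=(n+1)/2$ must lie outside the range in \eqref{eq:u}, that is,
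$$
\frac1p+\frac1{m'}+\frac1{2n}>\frac12,\qquad n\mid m'+2 .
$$
For $p\ge5$, the bound $n\ge3$ leaves $p=m'=5$ and hence $n=7$. For $p=3$ we have $n\ge5$, so $m'<15$, which leaves $(m',n)=(9,11),(12,7)$. All three candidates violate the inequality.

\case{Case 2.2: $m'=p=3$ and $n\ge3$.} From $m\lfloor n/3\rfloor<n$ and $n\mid m+3$ we get $m=n-3$, and then $n=5$, $m=2$. So $\Gamma$ contains $\gamma=\frac1{15}(6,4)$, and $v_\gamma(f)\ge12/15$. We may assume $\delta_x(\gamma)=1/15$. At $\gamma^{13}=\frac1{15}(3,7)$ we then have $\delta_x=13/15$, while $f$ has value at least $6/15$. This contradicts (C1).

\case{Case 2.3: $m'=p=3$ and $n=2$.} This is the only case left, so $3$ is the only odd prime factor of $\imath$. The exponent $m$ is odd, so $\ord f\ge3$. By Proposition~\ref{prop:n=1}, the Sylow $3$-subgroup of $\Gamma$ is generated by a reflection. Its order divides $m'=3$.

If $\imath$ were even, $\Gamma_2$ would be $\mu_4$ or the group of sign changes. The first forces $\ord f=2$, and the second forces $m'$ to be even. So $\Gamma$ is generated by $\gamma=\frac16(3,1)$, and $f\in\CC\{z,w^3\}$. It follows that $v_\gamma(f)=3/6$ and $w^3\in f$, and that $\delta_x,\delta_y$ take the values $1/6$ and $2/6$ at $\gamma$. Now exchange $z$ and $w$.
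\end{proof}

\begin{proposition}\label{prop:four}
If $n\ge2$ and $\imath\ge4$ is a power of two, then $\Gamma=\frac18(7,3,1,5)$ and $z^2,w^2\in f$.
\end{proposition}

\begin{proof}
Put $\Gamma_4=\{\gamma;\ (\det\gamma)^4=1\}$, and apply Proposition~\ref{prop:even}. Suppose that $\Gamma_2$ is the group of sign changes. Then we may assume that $\Gamma_4$ contains $(\frac14,0)$ and $(0,\frac12)$. So $f\in\CC\{z^4,w^2\}$, and (C1) fails at $(\frac14,\frac12)$.

In the other cases, $\Gamma_2$ acts faithfully on $z$ and contains all elements of prime order of $\Gamma_4$. So $\Gamma_4$ is generated by
$$
g=\tfrac1{4n}(1,n-1)\qquad\text{or}\qquad g=\tfrac1{4n}(1,3n-1),
$$
and $g^2$ is the generator listed in Proposition~\ref{prop:even}.

In (c), $\Gamma_4$ contains $\frac1{16}(7,5)$ or $\frac1{16}(5,7)$, where $f$ has value greater than one. In (b) and (d), we have $(\frac14,0)\notin\Gamma_4$ because $z^2\in f$. Thus $g=\frac1{12}(1,2)$ in (b), and $g=\frac1{20}(1,14)$ in (d). In (b), the value of $f$ at $g^7=\frac1{12}(7,2)$ is congruent to $14/12$. So it equals $2/12$, contradicting $\ord f\ge2$. In (d), the value of $f$ at the generator $g^9=\frac1{20}(9,6)$ is $18/20$. This forces $\chi_x=\chi_y$ on $\Gamma_4$, which is false already on $\Gamma_2$.

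Only (a) remains. For odd $0<c<2n$, the numbers $4n\delta_x(g^c)$ and $4n\delta_y(g^c)$ lie in $\{c,2n+c\}$. Moreover, $f$ has order $2n-2$ for the weights $(1,n-1)$. If $g=\frac1{4n}(1,n-1)$, then (C1) at $g^3$ gives $6+3(2n-2)\le4n$, which is false. So $g=\frac1{4n}(1,3n-1)$. If $n\ge3$, then $g^5=\frac1{4n}(5,3n-5)$, and $(5,3n-5)\ge2(1,n-1)$ componentwise. Then (C1) gives $10+2(2n-2)\le4n$, which is false as well.

So $n=2$ and $g=\frac18(1,5)$. By (C1) at $g$ and $g^5$, we have $\delta_x(g)\ne\delta_y(g)$ and $z^2,w^2\in f$. In particular, the scalars have index at most two in $\Gamma$. If $\imath\ge8$, this would give $\mu_8\subseteq\Gamma_4$, which is not the case. Hence $\Gamma=\Gamma_4$.
\end{proof}

\begin{proposition}\label{prop:abelian}
Under the assumptions of this subsection, $\DDD$ is of type (A), (B) or (E). All data of type (A) or (E) are admissible.
\end{proposition}

\begin{proof}
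If $\Gamma$ is generated by a reflection, it has no element of age one, and (C1) is the condition stated in (A). The group of sign changes is conjugate to the group in (B) with $n=2$, and (C1) gives the conditions stated there.

Otherwise, Propositions~\ref{prop:n=1}--\ref{prop:four} give the weights of Table~\ref{tabE}, and it remains to normalize $f$. Case (a) with $n=3$ is E3. In case (a) with $n=2$, we have $\ord f=2$, and a linear change achieves $w^2\in f$. In E1, E2, E4, E6 and E8, we complete the square equivariantly and rescale the other variable. The character of $f$ then determines the possible exponents. In E7 we apply Weierstrass preparation in the variable $z^3$. In E5, all further monomials have degree at least six, and they can be removed equivariantly because $z^4+w^4$ is $4$-determined.

Conversely, let $\gamma$ be the generator shown in the table. The reflections in $\Gamma$ visibly satisfy (C1). The other low elements are listed below, together with the values of $|\Gamma|\cdot(\delta_x,\delta_y,v(f))$:
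$$
\begin{array}{l|l||l|l}
\text{E1}&\gamma:(1,1,2)&\text{E5}&\gamma:(1,3,4),\ \gamma^3:(3,1,4)\\
\text{E2}&\gamma^c:(c,c,2n-2c),\ c<n\text{ odd}&\text{E6}&\gamma:(1,7,2),\ \gamma^3:(3,1,6)\\
\text{E3}&\gamma:(1,1,4)&\text{E7}&\gamma:(1,2,3)\\
\text{E4}&\gamma:(1,3,2)&\text{E8}&\gamma:(1,5,2),\ \gamma^2:(2,2,4),\ \gamma^5:(5,1,2)
\end{array}
$$
So (C1) holds. Lemma~\ref{le:nomarks} excludes all marks, except those for $y$ in E4 and E7. In these two cases $\chi_y$ is trivial on $\Gamma_0$, so $A$ is an integer, and we apply Lemma~\ref{le:tent}. In E7, the mark $(-1,A)$ gives $a_y(\gamma)=A/3\ge\delta_y(\gamma)$. In E4, we have $\delta_y(\gamma)=1/2$. The marks $(\frac13(1,2),A)$ and $(\frac13(2,1),A)$ give $a_y(\gamma)=A/2$ and $a_y(\gamma)=A/4$. So (C2) holds exactly for the second with $A=1$.
\end{proof}

\subsection{Non-abelian groups}
Let $\Gamma$ be non-abelian, with group of scalars $\mu_s$. Its image $\overline\Gamma\subset{\rm PGL}_2(\CC)$ is dihedral, $A_4$, $S_4$ or $A_5$. If $\overline\Gamma$ contains a Klein four-group, then $-1$ is a commutator in $\Gamma$. There is no invariant line. Hence every mark has slope $\lambda\ge2A$, and either $\ord f\ge2$ or we may take $f=1$. In the latter case, (C1) just says that $\ker\chi_x\subseteq\Gamma_0$.

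\begin{proposition}\label{prop:s2}
Up to redundant marks, the admissible data with $\Gamma$ non-abelian and $s\le2$ are those of type (B) with $n\ge3$, and N1, N2, N3.
\end{proposition}

\begin{proof}
The determinant induces a nontrivial character of $\overline\Gamma$. Suppose that its kernel is cyclic of index two. Then $\Gamma$ consists of a diagonal subgroup of $\SL_2(\CC)$ and antidiagonal matrices of determinant $-1$. So it is the group in (B). Its low elements are the reflections. Thus (C1) is the condition stated in (B), and (C2) holds for all marks.

Otherwise $\overline\Gamma$ is dihedral of order $4q\ge8$, or $S_4$, or $A_4$. Then $-1$ is a commutator, $\Gamma$ is determined by $\overline\Gamma$ and the character, and $\chi_x,\chi_y$ factor through $\overline\Gamma$. We obtain the groups of N1, N2 and N3. In the first two cases, the condition on the kernels gives $\chi_x=\chi_y=\det$. In the third, each character is $\det^{\pm1}$. In all three cases the marks have $A\in\ZZ$.

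\case{Case 1: the group of N1.} The low non-reflections are $\gamma=\frac1{4q}(q+c,q-c)$ with $c$ odd and $|c|<q$. They have $\delta_x=\delta_y=1/2$, so $f$ is a unit.

Consider a mark at a diagonal element $\gamma_0\ne-1$. This element is conjugate to its inverse. By concavity, the roof is at least $1$ at $\frac1{2q}(q+1,q-1)$, so (C2) fails for $c=1$. For the other marks, Lemma~\ref{le:tent} turns (C2) into $\lambda(q-1)<2q$. For $\gamma_0=-1$ we have $\lambda=2A$, and the condition means $A=1$. For antidiagonal $\gamma_0$ we have $\nu=2q$ and $\lambda=4qA/(q+1)$, and it means $A=1$ and $q=2$.

\case{Case 2: the group of N2.} The low non-reflections have weights $\frac18(3,1)$, and again $f$ is a unit. A mark of order four has weights $\frac14(3,1)$ and violates (C2). For the other marks, (C2) means $\lambda<4$. Elements of order $2,3,6$ give $\lambda=2A,\ 8A/3,\ 4A$. This leaves $[2,1]$ and $[3,1]$.

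\case{Case 3: the group of N3.} The low non-reflections $\gamma$ have weights $\frac16(3,1)$. As $\delta_x(\gamma),\delta_y(\gamma)\ge1/3$, we get $\ord f\le2$. The orbits of $A_4$ on the projective line have at least four points, so $f$ is a unit. We may take $\chi_x=\det^{-1}$, so that $\delta_x(\gamma)=2/3$ and $\delta_y(\gamma)=1/3$. Then (C2) means $\lambda<4$ for $x$ and $\lambda<2$ for $y$. Elements of order $2,4$ give $\lambda=2A,\ 3A$. This leaves $[2,1]$ and $[4,1]$ for $x$, and nothing for $y$.

\smallskip
In each case, the surviving marks of a given order are conjugate. They all have slope at least two, so each makes $[2,1]$ redundant.
\end{proof}

\begin{proposition}\label{prop:s3}
Up to redundant marks, the admissible data with $\Gamma$ non-abelian and $s\ge3$ are N4, N5 and N6.
\end{proposition}

\begin{proof}
Put $\sigma=\frac1s(1,1)$, $\chi=\chi_x$, $\delta=\delta_x$ and $a=a_x$. We first record what happens if $-1\in\Gamma$ and $\chi(-1)=-1$. Then $-1$ is not a commutator, so $\overline\Gamma$ is dihedral of order $2q$ with $q\ge3$ odd. The commutator subgroup of $\Gamma$ is generated by $\frac1q(1,-1)$. Consequently,
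\begin{equation}\label{eq:rho}
\rho=\tfrac1{2q}(1,-1)\in\Gamma,\qquad\delta(\rho)=\tfrac12,\qquad\Gamma_0=\langle\rho\rangle\ \text{ or }\ \Gamma_0=Q_{4q}.
\end{equation}

Suppose that $\ord f\ge2$, and let $k$ be the largest integer below $s/2$. By (C1) at $\sigma^k$, the number $s$ is even and $\delta_x(\sigma^k)=\delta_y(\sigma^k)=1/s$. So both characters are faithful on $\mu_s$, and \eqref{eq:rho} holds for both. As $k/s\ge1/4$, the element $\sigma^k\rho$ is low. It has $\delta_x=\delta_y=1/2+1/s$, contradicting (C1).

Thus $f=1$, and we may assume that there is a mark $(\gamma_0,A)\in S_x$. Let $j_0$ and $\lambda$ be as in Lemma~\ref{le:tent}. By (C2),
\begin{equation}\label{eq:scalar}
\lambda k/s<\delta(\sigma^k)\qquad\text{for }0<k<s/2 .
\end{equation}
Put $\ell=|\det\mu_s|\ge2$.

\case{Case 1: $\chi$ is trivial on $\Gamma\cap\{\pm1\}$.} Then $\chi$ has order $\ell$ on $\mu_s$. Applying \eqref{eq:scalar} to the scalar of age $1-1/\ell$ gives $\lambda<2$. So $A<1$, and $\chi$ is nontrivial on $\Gamma_0$. If $\Gamma_0$ is cyclic, some element of $\Gamma$ inverts it, since $\Gamma$ is non-abelian and $\Gamma/\Gamma_0$ is cyclic. The list of finite subgroups of $\SL_2(\CC)$ now leaves two possibilities, and in both $s=2\ell$.

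The first is $\chi(\Gamma_0)=\{\pm1\}$, so that $A=1/2$ and $\lambda\ge1$. If $j_0<1/4$, then $\gamma_0$ has order greater than four and is conjugate in $\Gamma$ to its inverse. By concavity we may then replace $\gamma_0$ by an odd power having $j_0\ge1/4$. The second possibility is $\Gamma=2T\cdot\mu_s$ with $\chi(\Gamma_0)$ of order three. Here $\nu=4$, and $\lambda<2$ leaves
$$
(A,j_0,\lambda)=(\tfrac13,\tfrac16,1),\quad(\tfrac13,\tfrac13,\tfrac45),\quad(\tfrac23,\tfrac13,\tfrac85).
$$

Choose $0<k<\ell$ with $\delta(\sigma^k)=1/\ell$. By \eqref{eq:scalar} we have $\lambda k<2$, which gives $Ak\le2j_0$ in all cases. Suppose that $A\ge1/\ell$. Then $j_0\ge k/s$, so $\gamma=\gamma_0\sigma^{-k}$ is low. Monotonicity yields
$$
a(\gamma)\ \ge\ A\Bigl(1-\frac k{sj_0}\Bigr)\ \ge\ A-\frac1\ell\ =\ \delta(\gamma),
$$
contradicting (C2). Hence $A=1/3$, $\ell=2$ and $\Gamma=2T\cdot\mu_4$. If $j_0=1/6$, then $\sigma\gamma_0^{-1}=\frac1{12}(5,1)$ has $a\ge1/6=\delta$, which is again impossible.

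We are left with N4. Its low non-reflections are $\sigma$, where $a=1/5<1/2=\delta$, and elements of weights $\frac1{12}(5,1)$, where $a\le1/12<1/6\le\delta$. The same applies to $y$, so N4 is admissible.

\case{Case 2: $\chi(-1)=-1$.} Now \eqref{eq:rho} holds, $s=2\ell$, and $\chi$ is faithful on $\mu_s$. If $\Gamma_0=Q_{4q}$, then $\chi(\Gamma_0)$ has order four. In that case $\ell$ is odd, since otherwise $\ker\chi$ would meet $\ee(\frac14)\Gamma_0$.

A diagonal mark has $\lambda=2A\ge1$. An antidiagonal one has $A\in\frac14+\frac12\ZZ$ and $\lambda=4qA/(q+2)$. So $\lambda\ge1$ unless $A=1/4$, and then $\lambda=q/(q+2)\ge3/5$.

Choose $0<k<\ell$ with $\delta(\sigma^k)\in\{\frac1s,\frac12+\frac1s\}$. This $k$ is coprime to $\ell$. If $\delta(\sigma^k)=1/s$, then \eqref{eq:scalar} gives $k=1$ and $A=1/4$. But then $\gamma_0\sigma^{-1}$ has $a\ge\frac14-\frac1s=\delta$. So $\delta(\sigma^k)=\frac12+\frac1s$. If $A=1/4$, this value has odd order, so $k$ is even. In every case, therefore, $\lambda k\ge1$.

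Since $\delta(\sigma^{2k})=2/s$, inequality \eqref{eq:scalar} shows that $2k\ge\ell$. Next, $\delta(\sigma^k\rho)=1/s$ gives $\lambda(\frac ks-\frac1{2q})<\frac1s$, by (C2) if the bracket is nonnegative and trivially otherwise. Together,
\begin{equation}\label{eq:k}
\frac\ell2\ \le\ k\ <\ \frac1\lambda+\frac\ell q .
\end{equation}

\case{Case 2.1: $A=1/4$.} Here $\ell$ is odd, $k$ is even, and $(\ell+1)/2\le k<1+(\ell+2)/q$. The only solution is $\ell=q=3$, $k=2$. Then $\delta(\sigma)=5/6$, and we have N5, with $\lambda=3/5$. The low non-reflections are $\sigma$, $\sigma^2$, $\sigma^2\rho^{\pm1}$, and antidiagonal elements of weights $\frac1{12}(7,1)$. For the diagonal ones,
$$
(a,\delta)=(\tfrac1{10},\tfrac56),\quad(\tfrac15,\tfrac23),\quad(\tfrac1{10},\tfrac16).
$$
For the antidiagonal ones, $a\le1/12$ and $\delta\ge5/12$. So N5 is admissible.

\case{Case 2.2: $\lambda\ge1$.} The only solution of \eqref{eq:k} with $k$ coprime to $\ell$ is $\ell=2$, $k=1$. So $\Gamma_0=\langle\rho\rangle$ and $\delta(\sigma)=3/4$. An antidiagonal element has scalar square. This square is not $\pm1$, since otherwise a multiple of the element by $\mu_4$ would lie in $\Gamma_0$. Thus $\Gamma$ is the group of N6.

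The element $\sigma\rho^{-1}=\frac1{4q}(q-2,q+2)$ has $\delta=1/4$, so $a(\rho^{q-2})<1/2$. Write $\gamma_0=\rho^c$, where we may assume $1\le c\le q$; then $A\equiv c/2\bmod\ZZ$. If $c\le q-2$, concavity gives $a(\rho^{q-2})\ge1/2$. If $c=q-1$, then $A\ge1$ and $a(\rho^{q-2})\ge\frac{q-2}{q-1}\ge\frac12$. So $\gamma_0=-1$, and \eqref{eq:scalar} gives $A=1/2$.

For this mark, $a(\gamma)$ is the smaller weight of $\gamma$. At $\sigma$ we have $a=1/4<\delta$. The other low diagonal elements have $a<1/4\le\delta$. The low antidiagonal elements have square $\sigma$, so $a=1/8<3/8\le\delta$. Hence N6 is admissible.

\smallskip
In Case 2, a mark for $x$ forced $\chi_x$ to be the identity on $\mu_s$. The character $\chi_y=\chi_x^{-1}$ does not have this property, so $S_y$ is empty.
\end{proof}

\subsection{Proof of the results of the introduction}

\begin{proof}[Proof of Theorem~\ref{th:main}]
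By Proposition~\ref{prop:structure}, we have to list the admissible data. If $\Gamma\subset\SL_2(\CC)$, there are no low elements, and we obtain (G). Otherwise, either $X(\DDD)$ is toric, or one of Propositions~\ref{prop:abelian}, \ref{prop:s2} and \ref{prop:s3} applies. These propositions also prove admissibility of the listed data; the argument for (B) holds for $n=2$ as well. Finally, every canonical toric singularity has a volume-preserving $\CC^*$-action.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
A two-torus contains a volume-preserving $\CC^*$, which proves the first assertion. The quotient torus acts nontrivially on $(Y,\Delta)$. After an isogeny, this action lifts to $\CC^2$ and commutes with $\Gamma$, and the two actions can be linearized together. It preserves the divisor $\sum(t_B^+-t_B^-)B$ of $f$, so $f$ can be chosen homogeneous.

Conversely, a linear action commuting with $\Gamma$ preserves every $v_\gamma$. If $f$ is homogeneous, it therefore gives a second grading of $R(\DDD)$. Outside E3, all entries of the two tables have homogeneous $f$.
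\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seven}]
Let $\imath\ge7$, and write $X=Z/G$, where $Z$ is the index one cover. Canonical threefolds are Gorenstein off isolated points, so $G$ acts freely off the origin. By \cite[Theorem 1.1]{Kk}, no crepant divisor over $X$ has centre $o$. The same then holds for $Z$, so $Z$ is smooth or compound Du Val \cite[Section 5.3]{KM}. If $Z$ is smooth, then $X$ is a quotient $\frac1m(1,-1,a)$ by \cite{II}, and this is of type (A).

Otherwise, write $Z=\{\varphi=0\}\subset\CC^4$, with $G$ acting diagonally. Every coordinate has a power of degree at least three with the same character as $\varphi$. This is clear if $G$ acts faithfully on the coordinate. If not, its axis is not contained in $Z$, so $\varphi$ itself contains a power of it, whose exponent we may raise by $\imath$.

Add a small general combination of these four powers to $\varphi$. By Bertini's theorem we obtain an isolated compound Du Val point $Z'$, which is terminal. The group $G$ still acts freely off the origin, and $Z'/G$ is canonical because small deformations of canonical singularities are canonical \cite{Km}. A crepant divisor over $Z'/G$ would be unramified in the index one cover, and so would give a crepant divisor over $Z'$. Thus $Z'/G$ is terminal.

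By Mori's classification \cite{Mo}, a terminal point of index at least five with singular index one cover is $\{xy=f(z^\imath,w)\}/\frac1\imath(a,-a,1,0)$. The perturbation has changed neither the weights nor the $2$-jet of $\varphi$. So the equivariant splitting lemma gives $\varphi=xy-f(z^\imath,w)$ for some $f$. Freeness of the action gives $z\nmid f$, and $X$ is of type (A).

For the second assertion, let $S$ be the toric del Pezzo surface of degree six. The total space $\widetilde Z$ of its canonical bundle is a crepant resolution of the anticanonical cone $Z$. Let $g$ be the automorphism of $\widetilde Z$ given by the rotation of order six of the fan, followed by multiplication with $\ee(1/6)$ in the fibres. The nontrivial powers of $g$ have finitely many fixed points, all on the zero section over the open torus. They give terminal points of type $\frac1m(1,-1,1)$ on $\widetilde Z/\langle g\rangle$. Hence $X=Z/\langle g\rangle$ is canonical of index six, and the fibre scaling acts on it.

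The only singularities of index six in Theorem~\ref{th:main} are those of type (A), including the toric ones. Their index one covers are hypersurfaces, whereas $Z$ has embedding dimension seven. So $X$ has no volume-preserving $\CC^*$-action.
\end{proof}

\end{document}
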